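\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ty}[1]{\mathrm{#1}}

\begin{document}
\title[Level-rank duality for quantum affine algebras]{Level-rank duality for quantum affine algebras, quantum Grothendieck rings and Markov moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

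\begin{abstract}
We establish a level-rank duality for finite-dimensional representations of quantum affine algebras beyond type $\ty A$. Up to frozen factors, the quantum Grothendieck ring of the Hernandez-Leclerc category of level $\ell$, in any classical type and any rank, is isomorphic to that of a monoidal category of modules over a quantum affine algebra of rank at most $2\ell+2$. The isomorphism respects the $(q,t)$-characters of simple modules. In types $\ty C$, $\ty D$, $\ty E$ we also construct exact monoidal functors which lower the rank and send simple modules to simple modules, for instance from type $\ty D_n^{(1)}$ at level $\ell$ to type $\ty D_{\ell+2}^{(1)}$. Finally, we prove five exceptional isomorphisms, one of them between $\ty E_8^{(1)}$ at level $3$ and $\ty E_6^{(1)}$ at level $4$, and we determine all coincidences between the cluster types of the simply-laced categories of finite level.
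\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two unrelated monoidal categories may categorify the same cluster algebra. When this happens, questions about tensor products in one category can be answered in the other. In this paper we apply this principle to quantum affine algebras of different ranks.

Let $\g$ be a complex simple Lie algebra, and let $\C(\g)$ be the skeleton, introduced by Hernandez and Leclerc \cite{HL1}, of the category of finite-dimensional modules over the quantum loop algebra $\mathcal U_q(\mathcal L\g)$. Its Grothendieck ring has a deformation $K_t(\C(\g))$ with a canonical basis, formed by the $(q,t)$-characters of simple modules \cite{Nak,VV,H}. This basis is computed by a Kazhdan-Lusztig algorithm.

Hernandez and Oya \cite{HO} found isomorphisms, compatible with these bases, between the quantum Grothendieck rings of certain subcategories in types $\ty B_n^{(1)}$ and $\ty A_{2n-1}^{(1)}$. Fujita, Hernandez, Oh and Oya \cite{FHOO1,FHOO2} then showed that $K_t(\C(\g))$ and its basis depend only on the unfolded Dynkin diagram of $\g$. It is now also known that the basis specializes at $t=1$ to the classes of simple modules: see \cite{Nak,FHOO1,FQ}, and, for arbitrary type, \cite[Theorem D]{CSX} and the work of Tang cited there.

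These isomorphisms all preserve the unfolded diagram. In type $\ty A$ there is a symmetry which does not. The category $\C(\g)$ has monoidal subcategories $\C_\ell(\g)$ indexed by a \emph{level} $\ell\geq1$. The cluster type of $\C_\ell(\ty A_n)$ is that of the Grassmannian of $(n+1)$-planes in $\mathbb C^{n+\ell+2}$ \cite[section 13]{HL1}, so it is symmetric in $n$ and $\ell$. Our aim is to find what replaces this symmetry in the other types.

The category $\C_\ell(\g)$ contains finitely many \emph{frozen} Kirillov-Reshetikhin modules $W_i$, whose tensor product with any of its simple objects is simple. We write $\C\approx\C'$, and speak of a \emph{stable isomorphism}, if the simple objects of $\C$ and $\C'$ are in bijection up to frozen factors, in such a way that all graded tensor product multiplicities agree (Definition \ref{d:stable}). We prove
\begin{equation}\label{eq:A}
\C_\ell(\g)\approx\C(\bi)\subset\C(\g^\sharp)
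\end{equation}
(Theorem \ref{t:LR}). Here $\C(\bi)$ is the monoidal subcategory attached to an explicit positive braid word $\bi$, and $\g^\sharp$ is as follows, the rank $n$ in the classical types being large compared with $\ell$:
\[
\begin{array}{c|cccc|cccc}
\g&\ty A_n&\ty B_n&\ty C_n&\ty D_n&\ty E_{6,7,8}&\ty E_{7,8}&\ty E_8&\ty F_4\\
\text{level}&\ell&\ell&\ell&\ell&2&3&4&1\\ \hline
\g^\sharp&\ty A_\ell&\ty A_{\ell+1}&\ty D_{2\ell+2}&\ty D_{\ell+2}&\ty D_4&\ty E_6&\ty E_7&\ty D_4
\end{array}
\]
The rank of $\g^\sharp$ depends on the level, and the rank of $\g$ enters only through the word $\bi$. As a consequence, the tensor product multiplicities and the analogues of Kazhdan-Lusztig polynomials of level $\ell$, in all classical types and all ranks, are multiplicities for the single algebra of type $\ty D_{2\ell+2}^{(1)}$ (Corollary \ref{c:uniform}).

Our second result is categorical. We construct faithful exact monoidal functors
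\begin{equation}\label{eq:B}
\C_\ell(\ty D_n)\to\C(\ty D_{\ell+2}),\qquad
\C_\ell(\ty C_n)\to\C(\ty C_{2\ell+2}),\qquad
\C_\ell(\ty E_n)\to\C(\ty E_{\ell+3})
\end{equation}
whenever the rank on the right is smaller than $n$. In the last case $\ell\geq2$ and $\ty E_5=\ty D_5$. These functors send simple modules to simple modules, and we determine when two simple modules have the same image (Theorem \ref{t:functor}).

Our third result concerns the cases where both sides of \eqref{eq:A} are categories of finite level. Let $\ty X_1,\ty X_2,\ty X_3,\ty X_4$ be the types $\ty A_2,\ty D_4,\ty E_6,\ty E_8$. Then
\begin{equation}\label{eq:C}
\C_j(\ty X_i)\approx\C_i(\ty X_j),\qquad \C_1(\ty F_4)\approx\C_2(\ty D_5),\qquad \C_2(\ty G_2)\approx\C_2(\ty E_7).
\end{equation}
For $i=1$ one recovers the coincidences of finite cluster type listed in \cite{HL1}. The five remaining isomorphisms are proved in Theorem \ref{t:exc}. For simply-laced $\g$, the first family in \eqref{eq:C} and the symmetry of type $\ty A$ generate all coincidences of cluster types (Theorem \ref{t:class}). In particular, in type $\ty D$ the dual category cannot in general be another simply-laced $\C_\ell$.

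We prove \eqref{eq:A} and \eqref{eq:C} by showing that the stable isomorphism class of $\C(\bi)$ is invariant under braid relations, rotations and Markov destabilizations of $\bi$. The last move changes the Dynkin diagram. The bases are compared by means of Qin's triangular bases \cite{Qin1,Qin2}. The effect of braid relations and rotations on seeds is known \cite{SW,FHOO2}, and Markov moves were used for braid varieties of type $\ty A$ in \cite{CGGS}. The first family in \eqref{eq:C} corresponds to equivalences of Argyres-Douglas theories proposed by Cecotti, Neitzke and Vafa \cite{CNV}.

The functors \eqref{eq:B} come from the Schur-Weyl duality of Kang, Kashiwara and Kim \cite{KKK}. We glue the datum of vector representations of $\mathfrak{sl}_K$, which underlies \cite{CP}, to a complete duality datum of type $\ty D$ or $\ty E$. The resulting datum is not strong in the sense of \cite{KKOP2}, and its functor annihilates many simple modules. The main point is that it annihilates none of level $\ell$.

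We do not construct equivalences of categories, and \eqref{eq:C} is proved only for quantum Grothendieck rings. Nor do we settle the conjecture of \cite{HL1} that all real simple modules are cluster monomials, for which see \cite{Sak}.

Section \ref{s:cat} recalls the categories $\C_\ell(\g)$. Section \ref{s:tri} treats triangular bases and defines $\C(\bi)$. The moves on words are studied in section \ref{s:moves} and applied in section \ref{s:LR}. The functors are constructed in section \ref{s:functor}. Section \ref{s:cor} contains corollaries, and section \ref{s:class} the classification.

\subsection{}
We use the following conventions.
\begin{itemize}
\item[(1)] The ground field is the algebraic closure of $\mathbb C(q)$. We always put $k=\ell+1$.
\item[(2)] A \emph{word} is a finite sequence of vertices of a simply-laced Dynkin diagram. We put $[i,j]=i\,(i+1)\cdots j$. Equalities between words are equalities in the braid group, whose generators are denoted by $s_i$ or just $i$. Equal positive words are related by commutation and braid moves. The positive lift of the longest element is $\bw$, and $i\bw=\bw i^*$.
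\item[(3)] In $\ty A_n$ the vertices $1,\dots,n$ form a path. In $\ty D_n$ the vertices $1,\dots,n-2$ form a path, and $n-1,n$ are joined to $n-2$. In $\ty E_n$ the vertices $1,\dots,n-3$ form a path, two vertices $a,b$ are joined to $n-3$, and a vertex $e$ is joined to $b$. We allow $\ty D_3=\ty A_3$ and $\ty E_5=\ty D_5$. The leaves of $\ty D_4$ are also denoted by $1,a,b$.
\end{itemize}

\section{The monoidal subcategories of finite level}\label{s:cat}

In this section, we attach a word and an exchange matrix to each category $\C_\ell(\g)$.

\subsection{The categories $\C_\ell(\g)$}
Let $r^\vee$ be the lacing number of $\g$, and let $\Delta$ be its unfolded diagram, with its automorphism $\sigma$ of order $r^\vee$. Thus $\Delta=\ty A_{2n-1},\ty D_{n+1},\ty E_6,\ty D_4$ for $\g=\ty B_n,\ty C_n,\ty F_4,\ty G_2$. Fix a Q-datum $(\Delta,\sigma,\xi)$ \cite{FO}. The fundamental modules in $\C(\g)$ are indexed by the pairs $(i,p)$ with $i\in\Delta$ and $p\in\xi_i+2d_i\Z$, where $d_i$ is the size of the $\sigma$-orbit of $i$.

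We define $\C_\ell(\g)$ as the monoidal Serre subcategory generated by the fundamental modules with
\[
\xi_i-2r^\vee k<p\leq\xi_i .
\]
For $i\in\Delta$, the frozen module $W_i$ is the simple module whose highest monomial is the product of the highest monomials of these generators with first index $i$.

Read the first indices of the generators in order of decreasing $p$. Up to commutations, the result is a power $\gamma^k$, where $\gamma$ does not depend on $\ell$. We choose $\xi$ so that $\gamma$ is as follows:
\[
\begin{array}{c|cccccc}
\g&\ty A_n,\ \ty D_n&\ty E_n&\ty B_n&\ty C_n&\ty F_4&\ty G_2\\ \hline
\gamma&[1,n]&[1,n-3]\,abe&[1,2n-1]\,n&([1,n]\sigma)^2&123a\,eb3a&12a2b2
\end{array}
\]
Here $([1,n]\sigma)^2=[1,n][1,n-1](n+1)$ is computed in the semidirect product of the braid group with $\langle\sigma\rangle$. In simply-laced types, $\gamma$ is a Coxeter word, also denoted by $c$. Another choice of $\xi$, such as the bipartite one of \cite{HL1}, changes $\gamma^k$ by commutations and cyclic rotations. By Proposition \ref{p:moves} below, it gives a stably isomorphic category.

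\subsection{Exchange matrices}
Let $\bi=(i_1,\dots,i_N)$ be a word and $J=\{1,\dots,N\}$. Let $s^+$ be the next position after $s$ which carries the letter $i_s$, with $s^+=N+1$ if there is none. Put $J_e=\{s\mid s^+\leq N\}$. As in \cite[section 5]{HO}, define $\tB^{\bi}=(b_{su})_{s\in J,u\in J_e}$ by
\[
b_{su}=\begin{cases}
1&\text{if $u=s^+$, or if $i_s,i_u$ are adjacent and $u<s<u^+<s^+$},\\
-1&\text{if $s=u^+$, or if $i_s,i_u$ are adjacent and $s<u<s^+<u^+$},\\
0&\text{otherwise}.
\end{cases}
\]
Its principal part is a quiver $Q(\bi)$. We regard the vertices of $Q(\bi)$ as the intervals from $s$ to $s^+$, for $s\in J_e$, and call them \emph{bricks}. There is an arrow from each brick to the next brick of the same letter. When two bricks of adjacent letters overlap without being nested, there is an arrow from the later one to the earlier one. The \emph{cluster type} of $\C_\ell(\g)$ is the mutation class of $Q(\gamma^k)$.

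\section{Triangular bases and stable isomorphisms}\label{s:tri}

In this section, we explain why the principal part of a seed determines all tensor product multiplicities. The two lemmas are versions of Qin's correction and freezing techniques \cite{Qin1,Qin2}. We prove them in the form that we need.

\subsection{Triangular bases}
We consider quantum seeds $(\Lambda,\tB)$ \cite{BZ} with index sets $J_e\subset J$ and skew-symmetric principal part $B$. Write $\bar g$ for the restriction of $g\in\Z^J$ to $J_e$. Our normalizations are
\[
X^gX^h=t^{-\Lambda(g,h)/2}X^{g+h},\qquad \Lambda(\tB v,h)=2\,v\cdot\bar h .
\]
In particular, $\tB$ is injective. The bar involution fixes each $X^g$ and inverts $t^{1/2}$.

An element $P=\sum_{v\in\N^{J_e}}c_vX^{g+\tB v}$ with $c_0=1$ is \emph{pointed}, of degree $g$ and with coefficients $(c_v)$. If $P'$ is pointed of degree $g'$, then so is
\begin{equation}\label{eq:prod}
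P\odot P':=t^{\Lambda(g,g')/2}PP'=\sum_{v,v'}t^{\,v'\cdot\bar g-v\cdot\bar g'-v\cdot Bv'}c_vc'_{v'}X^{g+g'+\tB(v+v')},
\end{equation}
of degree $g+g'$. Quantum cluster variables are pointed. Their coefficients and their restricted degrees $\bar g$ depend only on $B$ and on the mutation sequence \cite{Tran}.

All our quivers have reddening sequences. Hence, for every seed, some cluster consists of the frozen variables and of variables $I_s$ ($s\in J_e$) of restricted degree $-\mathbf e_s$. The existence of a reddening sequence is preserved by mutations and by passing to full subquivers \cite{Mul}.

Put $\mathfrak m=t^{-1/2}\Z[t^{-1/2}]$. A set $\mathbf L$ whose $\Z[t^{\pm1/2}]$-span is an algebra is a \emph{common triangular basis} if the following hold in every seed:
\begin{itemize}
\item[(T1)] $\mathbf L=\{L_g\mid g\in\Z^J\}$, where $L_g$ is bar-invariant and pointed of degree $g$;
\item[(T2)] $\mathbf L$ contains the cluster monomials, with arbitrary integer powers of the frozen variables;
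\item[(T3)] $L_g\odot X_s\in L_{g+\mathbf e_s}+\sum_{0\neq v\in\N^{J_e}}\mathfrak m\,L_{g+\mathbf e_s+\tB v}$ for all $s\in J$.
\end{itemize}
If the left-hand side of (T3) is bar-invariant, then it equals $L_{g+\mathbf e_s}$. This applies in particular when $s$ is frozen.

\begin{lemma}\label{l:unique}
The coefficients of $L_g$ depend only on $B$ and $\bar g$. In the expansion
\[
L_{g_1}\odot\cdots\odot L_{g_m}=\sum_{v\in\N^{J_e}}C_v(t)\,L_{g_1+\dots+g_m+\tB v},
\]
the $C_v(t)$ depend only on $B$ and $\bar g_1,\dots,\bar g_m$.
\end{lemma}
\begin{proof}
Start from the cluster monomial $\prod_s I_s^{\max(-g_s,0)}$. Multiply it on the right by $\prod_{s\in J_e}X_s^{\max(g_s,0)}$ and by a frozen Laurent monomial, so as to obtain a pointed element $E_g$ of degree $g$. By \eqref{eq:prod}, its coefficients $e_{g,v}$ depend only on $B$, $\bar g$ and $v$.

By (T2) and (T3), we have $E_g=L_g+\sum_{v\neq0}p_{g,v}L_{g+\tB v}$ with $p_{g,v}\in\mathfrak m$. If $c_{g,v}$ denote the coefficients of $L_g$, then for $v\neq0$
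\[
c_{g,v}+p_{g,v}=e_{g,v}-\sum_{u\neq0,v}p_{g,u}\,c_{g+\tB u,\,v-u}.
\]
A Laurent polynomial is uniquely the sum of a bar-invariant one and an element of $\mathfrak m$. The first assertion follows by induction on $\sum_sv_s$, for all $g$ simultaneously. The second one then follows from \eqref{eq:prod} by unitriangularity.
\end{proof}

Let $J'\subset J$ and $J'_e\subset J'\cap J_e$ satisfy $b_{su}=0$ for all $u\in J'_e$ and $s\notin J'$. Restricting $\Lambda$ and $\tB$ gives a seed, which we call a \emph{subseed}. Mutations in $J'_e$ preserve the hypothesis and commute with restriction.

\begin{lemma}\label{l:restrict}
Let $\mathbf L$ be a common triangular basis with structure constants in $\N[t^{\pm1/2}]$. Let $\mathbf S\subset\mathbf L$ consist of the elements which occur in products of variables, frozen or not, of the cluster algebra of the subseed. Then
\[
\mathbf L'=\{L\odot X^f\mid L\in\mathbf S,\ f\in\Z^{J'\setminus J'_e}\}
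\]
is a common triangular basis for the subseed.
\end{lemma}
\begin{proof}
Multiplying an element of $\mathbf L$ by a large cluster monomial and using (T2), we see that its coefficients in every seed are nonnegative. By positivity, every constituent of a product of elements of $\mathbf S$ lies in $\mathbf S$.

Fix a seed obtained by mutations in $J'_e$. A product $P$ as in the statement is, up to a power of $t^{1/2}$, pointed with degree in $\Z^{J'}$ and with coefficients supported on $\N^{J'_e}$. If $L_h$ occurs in $P$, every exponent of $L_h$ is an exponent of $P$. Since $\tB$ is injective, $h$ lies in $\Z^{J'}$ and the coefficients of $L_h$ are supported on $\N^{J'_e}$.

For $s\in J'\setminus J'_e$, the product $L_h\odot X_s$ is therefore bar-invariant by \eqref{eq:prod}. So it equals $L_{h+\mathbf e_s}$ and lies in $\mathbf S$. It follows that $\mathbf L'$ has at most one element of each degree. It has at least one, because the products $E_g$ formed for the subseed realize all restricted degrees, and a pointed element of degree $g$ has $L_g$ as a constituent. This proves (T1). Properties (T2) and (T3) are inherited from $\mathbf L$.
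\end{proof}

\subsection{The categories $\C(\bi)$}
We write $L_t(M)$ for the $(q,t)$-character of a simple module $M$. These elements have structure constants in $\N[t^{\pm1/2}]$ \cite{VV,FHOO1}, and $L_t(M)$ specializes to the class of $M$.

\begin{theorem}[{\cite{Qin1,FHOO2,KKOP3}}]\label{t:known}
The ring $K_t(\C_\ell(\g))$ is a quantum cluster algebra with initial matrix $\tB^{\gamma^k}$ and frozen variables $L_t(W_i)$. Its quiver has a reddening sequence. The elements $L_t(M)\odot X^f$, with $M$ simple and $X^f$ a frozen Laurent monomial, form a common triangular basis.
\end{theorem}

For simply-laced $\g$ this is proved in \cite{Qin1}. For general $\g$ the last two assertions are obtained as follows. If $k$ is a multiple of the dual Coxeter number, the isomorphism of \cite{FHOO1} identifies $K_t(\C_\ell(\g))$ and its basis with those of a category of finite level of type $\Delta$. By \cite{FHOO2}, this isomorphism is induced by mutations. The other levels follow by Lemma \ref{l:restrict}, since the fundamental modules are cluster variables.

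Now let $\bi$ be any word on a simply-laced diagram $\Delta$. A power of $c$ equals $\bw^2$, so we may fix a word $\bi'$ with $\bi\bi'=c^m$ for some $m\geq2$. A commutation move permutes the indices of $\tB^{\bi\bi'}$. A braid move $iji\to jij$ acts, up to a permutation, by mutation at its first position \cite{SW,FHOO2}. Hence $\tB^{\bi\bi'}$ is the matrix of a seed of $K_t(\C_{m-1}(\Delta))$. Since $b_{su}\neq0$ implies $s\leq u^+$, this seed has a subseed with matrix $\tB^{\bi}$.

Let $\C(\bi)\subset\C(\Delta)$ be the monoidal Serre subcategory whose simple objects are given by the set $\mathbf S$ of Lemma \ref{l:restrict}. Its frozen modules correspond to the frozen variables of the subseed. Categories attached to positive braids are studied in \cite{Qin2,KKOP4}.

\begin{definition}\label{d:stable}
Let $\C,\C'$ be categories of the form $\C_\ell(\g)$ or $\C(\bi)$. Two simple objects $M,N$ of $\C$ are \emph{associated} if $M\otimes W\simeq N\otimes W'$ for some tensor products $W,W'$ of frozen modules.

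A \emph{stable isomorphism} $\C\approx\C'$ is a bijection between the association classes with the following property. Let $M_1,\dots,M_m$ and $M'_1,\dots,M'_m$ be simple objects in corresponding classes, and write
\[
L_t(M_1)\cdots L_t(M_m)=\sum_NC_N(t)L_t(N),\qquad L_t(M'_1)\cdots L_t(M'_m)=\sum_{N'}C'_{N'}(t)L_t(N')
\]
with nonzero coefficients. Then there are $x\in\frac12\Z$ and a bijection $N\mapsto N'$ between the terms such that $N,N'$ lie in corresponding classes and $C_N(t)=t^xC'_{N'}(t)$.
\end{definition}

In particular, a stable isomorphism identifies the quotients of the two Grothendieck rings obtained by setting the frozen classes equal to $1$.

\begin{proposition}\label{p:mut}
If the quivers of $\C$ and $\C'$ are mutation equivalent, then $\C\approx\C'$, and cluster monomials correspond to cluster monomials.
\end{proposition}
\begin{proof}
Choose seeds with the same principal part. On each side, the restricted degree identifies the association classes with $\Z^{J_e}$. Apply Lemma \ref{l:unique}, matching the terms with the same index $v$. The restricted degrees of cluster monomials depend only on the principal part.
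\end{proof}

\section{Markov moves}\label{s:moves}

In this section, we give moves on words which preserve the mutation class of $Q(\bi)$. Let $\approx$ be the equivalence relation on words, on varying diagrams, generated by the following operations:
\begin{itemize}
\item[(M1)] commutation moves and braid moves;
\item[(M2)] the rotation $(i_1,i_2,\dots,i_N)\mapsto(i_2,\dots,i_N,i_1)$;
\item[(M3)] the deletion of a letter which occurs exactly once;
\item[(M4)] relabelling by an isomorphism between the full subdiagrams spanned by the letters.
\end{itemize}

\begin{proposition}\label{p:moves}
If $\bi\approx\bi'$, then $Q(\bi)$ and $Q(\bi')$ are mutation equivalent. Hence the corresponding categories are stably isomorphic.
\end{proposition}
\begin{proof}
We have recalled the case (M1), and (M4) is clear. A letter which occurs once has no brick, and its deletion does not change the relative positions of the other bricks. So (M3) leaves the quiver unchanged.

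For (M2), which is treated geometrically in \cite{SW}, we give a direct check. Let $z_1,\dots,z_m$ be the bricks of the letter $i=i_1$, in order. For a brick $x$ of an adjacent letter, let $\alpha$ and $\beta$ be the numbers of letters $i$ preceding its left end and its right end. Then $1\leq\alpha\leq\beta\leq m+1$. If $\alpha=\beta$, no arrow joins $x$ to a brick of $i$, before or after the rotation. If $\alpha<\beta$, these arrows are
\[
x\to z_\alpha,\ \ z_\beta\to x\ \text{ before},\qquad x\to z_{\alpha-1},\ \ z_{\beta-1}\to x\ \text{ after}.
\]
Here and below, arrows involving $z_0$ or $z_{m+1}$ are omitted.

Mutate at $z_1,\dots,z_m$ in this order. We claim that, just before the $j$-th mutation, the arrows at $z_j$ are $z_j\to z_{j\pm1}$ and the arrows $x\to z_j$ with $\alpha\leq j<\beta$. This holds for $j=1$. For each such $x$, the $j$-th mutation reverses $x\to z_j$ and creates two arrows. The arrow $x\to z_{j+1}$ cancels an existing arrow exactly when $\beta=j+1$, which proves the claim for $j+1$. The arrow $x\to z_{j-1}$ cancels an existing arrow exactly when $\alpha<j$. No other arrows are created, and each arrow $z_j\to z_{j+1}$ is reversed twice in all. The final quiver is therefore that of the rotated word.
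\end{proof}

\section{The level-rank duality}\label{s:LR}

In this section, we prove \eqref{eq:A} and \eqref{eq:C}. For $K\geq2$, put $\delta_K=s_{K-1}\cdots s_2s_1$.

\subsection{Lowering the rank}

\begin{lemma}\label{l:reduce}
Suppose that the vertices $1,\dots,K$ form a path. Let $\sigma$ be a diagram automorphism, possibly trivial, with $\sigma(1)=1$ and $\sigma^K=1$. Let $\tau=s_1\tau'$, where $\tau'$ is a word without the letter $1$, followed by $\sigma$. Assume that $\tau s_j=s_{j+1}\tau$ for $1\leq j<K$. Then
\begin{equation}\label{eq:peel}
\tau^K=s_K\cdots s_2s_1\,\tau'^K,
\end{equation}
and $\delta_K^{\,p}\,\tau^K\approx(s_K\cdots s_2)^{p+1}\tau'^K$ for all $p\geq0$.
\end{lemma}
\begin{proof}
We have $\tau'^K=(s_1^{-1}\tau)^K=s_1^{-1}s_2^{-1}\cdots s_K^{-1}\tau^K$, which is \eqref{eq:peel}. Put $\delta'=s_K\cdots s_2$. Since $s_j\,\delta's_1=\delta's_1\,s_{j+1}$ for $j<K$, we get
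\[
\delta_K^{\,p}\,\tau^K=\delta'\,s_1\,\delta'^{\,p}\,\tau'^K .
\]
The letter $1$ occurs once on the right-hand side, and we delete it.
\end{proof}

After renumbering $j\mapsto j-1$, the new word is $\delta_K^{\,p+1}\tau'^K$. So the lemma can be iterated as long as its hypotheses hold.

\begin{theorem}\label{t:LR}
We have $\C_\ell(\g)\approx\C(\bi)\subset\C(\g^\sharp)$ in the following cases, where $k=\ell+1$ and $c$ is the Coxeter word of $\g^\sharp$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
\g&\text{condition}&\g^\sharp&\bi\\ \hline
\ty A_n&n\geq\ell&\ty A_\ell&\delta_k^{\,n+1}\\
\ty B_n&2n\geq\ell+2&\ty A_{\ell+1}&\delta_k^{\,2n-1-k}\,([1,k]\,k)^k\\
\ty C_n&n\geq2\ell+1&\ty D_{2\ell+2}&\delta_{2k}^{\,n+1-2k}\,([1,2k-1]\sigma)^{2k}\\
\ty D_n&n\geq\ell+2&\ty D_{\ell+2}&\delta_k^{\,n-1-k}\,c^k\\
\ty E_n&\ell=2,\ 6\leq n\leq 8&\ty D_4&(12)^{n-6}\,(1b2a)^4\\
\ty E_n&\ell=3,\ 6\leq n\leq 8&\ty E_6&(321)^{n-6}\,c^4\\
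\ty E_8&\ell=4&\ty E_7&4321\,c^5\\
\ty F_4&\ell=1&\ty D_4&21\,c^3
\end{array}
\]
\end{theorem}
\begin{proof}
By Proposition \ref{p:moves}, it suffices to show $\gamma^k\approx\bi$.

\emph{Type $\ty A$.} Lemma \ref{l:reduce} applies to $\tau=[1,m]$ and $K=k$ when $k\leq m$. We arrive at $\delta_k^{\,n+1-k}[1,k-1]^k$ in $\ty A_{k-1}$, and there $[1,k-1]^k=\bw^2=\delta_k^{\,k}$.

\emph{Type $\ty B$.} Let $c_0=[1,2n-1]$. For $j<2n-1$ we have $(c_0s_j)^k=(s_{j+1}c_0)^k\approx(c_0s_{j+1})^k$. So we may replace $\gamma$ by $c_0s_{2n-1}$. The lemma applies to $\tau=[1,m]\,m$ in $\ty A_m$ and $K=k$ when $k\leq m-1$.

\emph{Type $\ty C$.} The lemma applies to $\tau=[1,m]\sigma$ in $\ty D_{m+1}$ and $K=2k$ when $2k\leq m$.

\emph{Types $\ty D$ and $\ty E$.} The lemma applies to the Coxeter word and $K=k$ when $k$ is at most the label of the trivalent vertex. This gives the fourth, sixth and seventh rows. For $\ell=2$ in type $\ty E_n$, it gives the word $(21)^{n-5}(12abe)^3$ in $\ty E_5$.

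To continue in this last case, use $ebe=beb$ and $b2b=2b2$. We get $(12abe)^2=(12ab)^2eb$, and then
\[
(12abe)^3=(12ab)^2\,eb\,12abe=(12ab)^2\,12\,beb\,2a .
\]
Delete $e$. In $\ty D_4$, the element $\bw$ is central and is the cube of every Coxeter word. Hence
\[
(12ab)^2\,12bb2a=\bw\,a^{-1}b2a=\bw\,b2a\,2^{-1}.
\]
Rotating the first letter $2$ of $(21)^{n-5}$ to the end, we obtain
\begin{equation}\label{eq:E2}
\gamma^3\approx\bw\,(12)^{n-6}\,1b2a ,
\end{equation}
which is the fifth row.

\emph{Type $\ty F$.} Using $121=212$ and $ebe=beb$, we find
\[
\gamma^2=123a\,eb3a\,123a\,eb3a=212\,3a\,beb\,3a23ab3a .
\]
Delete $1$ and $e$. We are left with a word on a diagram $\ty D_4$ with centre $3$, and
\[
22\,3a\,bb\,3a23ab3a=2\cdot23b\cdot b3a323b3a3
\]
by two uses of $a3a=3a3$. On this diagram
\[
(3b3a32)^2=(b3b)\,a\,(232)\,b\,(a3a)\,2=b\,(3ba2)^3\,b^{-1}=\bw .
\]
So, after rotating the first letter, our word equals $23b\,3^{-1}\bw=\bw\,b^{-1}\,23\,b$. Rotating the last letter $b$ to the front gives $\bw\,23\approx32\,\bw$. After relabelling, this is the last row.
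\end{proof}

\subsection{The exceptional isomorphisms}

\begin{theorem}\label{t:exc}
There are stable isomorphisms
\begin{gather*}
\C_2(\ty E_6)\approx\C_3(\ty D_4),\qquad\C_2(\ty E_8)\approx\C_4(\ty D_4),\qquad\C_3(\ty E_8)\approx\C_4(\ty E_6),\\
\C_1(\ty F_4)\approx\C_2(\ty D_5),\qquad\C_2(\ty E_7)\approx\C_2(\ty G_2).
\end{gather*}
In each case the two cluster types coincide.
\end{theorem}
\begin{proof}
Theorem \ref{t:LR} gives the same word for $\C_1(\ty F_4)$ and $\C_2(\ty D_5)$.

Next we use \eqref{eq:E2}. Since $\bw$ is central in $\ty D_4$, we may rotate the factor $(12)^{n-6}1b2a$ by itself. For $n=6$ we have the fourth power of a Coxeter word, that is, level $3$ in type $\ty D_4$. For $n=7$ the factor is $212b2a$. Up to rotation and the exchange of $a$ and $b$, this is the word $\gamma$ of $\ty G_2$, and $\gamma^2=\bw$ as above. For $n=8$, we write $\leadsto$ for the rotation of one letter in either direction and compute
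\begin{align*}
12121b2a=11211b2a&\leadsto1211b2a1=212b212a=21b2b12a\\
&\leadsto1b2b12a2=1b2b1a2a\leadsto(a1b2)^2 .
\end{align*}
So we obtain the fifth power of a Coxeter word.

It remains to prove that $c^4(321)^2$, with $c=123abe$ in $\ty E_6$, is equivalent to the fifth power of a Coxeter word. Here $1^*=e$ and $2^*=b$, while $3$ and $a$ are fixed. We use the following rule. If $x$ is a letter and $xux^*$ is a reduced word, then
\begin{equation}\label{eq:rule}
\bw(xu)^{-1}\approx\bw(ux^*)^{-1}.
\end{equation}
Indeed, the two sides are $xP$ and $Px$ for the positive braid $P=\bw(xux^*)^{-1}$.

The reduced word of the longest element adapted to $c$ is
\[
\bw=c^4\,(123ab)(123a)(12)(1)=c^4\cdot121321\cdot ab3a21 .
\]
We have $121321=(321)^2\,1^{-1}3$. Put $v=3ab3a21$. Then $1v=v2$, so that $\bw=c^4(321)^2\,v\,2^{-1}$. As $\bw2=b\bw$, this gives $c^4(321)^2=b\,\bw v^{-1}$. Moreover $v=b\cdot3ba321$, and this word is reduced. Rotating $b$, we get
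\[
c^4(321)^2\approx\bw\,(3ba321)^{-1}.
\]
Four applications of \eqref{eq:rule} now transform the word in brackets as follows:
\[
3ba321\ \to\ ba3213=ba2321\ \to\ a23212=a23121\ \to\ ea2312\ \to\ bea231 .
\]
The words which must be reduced are
\[
v=3b3a32\cdot1,\quad 3ba3213=3ba232\cdot1,\quad ba\cdot23121,\quad ea\cdot23121,\quad bea\cdot2312 .
\]
Each is obtained by adjoining new letters to a prefix of one of the reduced words $(3b3a32)^2$, $(3ba2)^3$, $23121$, so each is reduced. Finally $\tilde c=bea231=(ba2)(e31)$ is a bipartite Coxeter word. Hence $\bw=\tilde c^{\,6}$ and $\bw\tilde c^{-1}=\tilde c^{\,5}$.
\end{proof}

\section{The duality functors}\label{s:functor}

In this section, we prove the following theorem.

\begin{theorem}\label{t:functor}
Let $\g,\g',K,p$ be as in one of the following rows, with $p\geq1$:
\[
\begin{array}{l|c|c|c}
\g&\g'&K&p\\ \hline
\ty D_n&\ty D_{\ell+2}&\ell+1&n-\ell-2\\
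\ty C_n&\ty C_{2\ell+2}&2\ell+2&n-2\ell-2\\
\ty E_n\ (\ell\geq2)&\ty E_{\ell+3}&\ell+1&n-\ell-3
\end{array}
\]
There is an exact monoidal functor $\F\colon\C_\ell(\g)\to\C(\g')$ with the following properties.
\begin{itemize}
\item[(1)] It sends simple modules to simple modules. In particular it is faithful.
\item[(2)] Two simple modules $M,N$ have isomorphic images if and only if $M\otimes W\simeq N\otimes W'$ for some tensor products $W,W'$ of the modules $W_1,\dots,W_p$.
\item[(3)] For every tensor product $T$ of simple modules, $\F$ induces a bijection between the composition factors of $T$ and those of $\F(T)$, which preserves multiplicities.
\end{itemize}
\end{theorem}

Put $m=p+K-1$. In each case, $1,\dots,m$ is a path in the unfolded diagram $\Delta$ of $\g$, and $m$ is the trivalent vertex. The unfolded diagram of $\g'$ is $\Delta'=\Delta\setminus\{1,\dots,p\}$.

\subsection{Reminders}
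Let $\mathcal R$ be the category of finite-dimensional nilpotent modules over the symmetric quiver Hecke algebras of type $\Delta$, with convolution product $\circ$. We write $\wt$ for the weight, an element of the root lattice $\mathsf Q$. A \emph{word of a module} is a sequence of vertices whose idempotent does not annihilate it. For a path $j_1,\dots,j_s$ in $\Delta$, let $L(j_1\cdots j_s)$ be the one-dimensional module with this word. It is real. For a Weyl group element $y$, let $\Phi(y)=\{\beta>0\mid y^{-1}\beta<0\}$.

Let $\D$ be the duality functor of $\C(\g')$ for which there is an evaluation $M\otimes\D M\to\mathbf 1$. Let $\dd(M,N)$ be the sum of the orders of the poles, at equal spectral parameters, of the two normalized $R$-matrices between simple modules $M$ and $N$. It is symmetric and invariant under $\D$. We use the following results.

\begin{itemize}
\item[(R1)] \cite{KKKO} Let $M,N$ be simple, one of them real, in $\mathcal R$ or in $\C(\g')$. Then $M\otimes N$ has a simple head and a simple socle, and it is simple if these are isomorphic. Up to a scalar there is a unique nonzero morphism $M\otimes N\to N\otimes M$, and its image is the head of $M\otimes N$.

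\item[(R2)] \cite{KKK}, \cite[section 4]{KKOP2} Let $M_j$ ($j\in\Delta$) be real simple modules such that, for $i\neq j$, $\dd(M_i,M_j)$ is $1$ if $i,j$ are adjacent and $0$ otherwise. Then there is an exact monoidal functor $\F\colon\mathcal R\to\C(\g')$ with $\F(L(j))=M_j$.

\item[(R3)] \cite[sections 4 and 6]{KKOP2} A Q-datum for $\g'$ provides such a family $M_j$ ($j\in\Delta'$) whose functor $\F'$ sends simple modules to simple modules. For simple $M,N$, we have $\dd(\D^s\F'M,\F'N)=0$ if $|s|\geq2$. The number $\dd(\D M_j,\F'M)$, resp.\ $\dd(\D^{-1}M_j,\F'M)$, is the largest number of letters $j$ at the beginning, resp.\ at the end, of a word of $M$. The functor $\F'$ identifies the Grothendieck ring of its source with the polynomial ring on a set of fundamental classes. The translates of this set under the powers of $\D$ are pairwise disjoint.

\item[(R4)] \cite{McN,KKOP1} The simple modules whose cuspidal decomposition involves only roots in $\Phi(y)$, for a reduced word of the longest element beginning with one of $y$, generate a monoidal Serre subcategory $\mathcal R_y\subset\mathcal R$. Its Grothendieck ring is a polynomial ring in $|\Phi(y)|$ variables. A simple module outside $\mathcal R_y$ has a word with a prefix whose weight is a positive root outside $\Phi(y)$.

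\item[(R5)] \cite{Fuj,Naoi} The Schur-Weyl duality functor attached to the Q-datum of $\g$ is a monoidal equivalence from $\mathcal R$ onto the core subcategory of $\C(\g)$. It sends the cuspidal modules of an adapted reduced word to the fundamental modules, and the determinantial modules to Kirillov-Reshetikhin modules (see also \cite{FHOO1}). In particular, if $\gamma^k$ is a prefix of the adapted reduced word and represents $w$, then $\mathcal R_w\simeq\C_\ell(\g)$.\footnote{With the opposite convention for the coproduct, this equivalence reverses tensor products. One then composes it with the equivalence of $\mathcal R$ which reverses words, and reads the rest of this section with left and right exchanged.}
\end{itemize}

The next lemma is standard; compare \cite{KP}.

\begin{lemma}\label{l:simplezero}
A functor $\F$ as in {\rm(R2)} sends a simple module to a simple module or to zero.
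\end{lemma}
\begin{proof}
A simple module $M$ of nonzero weight is the head of some $L(j)\circ N$ with $N$ simple. By (R1) and exactness, $\F(M)$ is the image of a morphism $M_j\otimes\F(N)\to\F(N)\otimes M_j$. We conclude by induction and (R1).
\end{proof}

\subsection{Construction of the functor}
For $1\leq r\leq s\leq m$, put $Y[r,s]=L(s,s-1,\dots,r)$. Take $M_j$ ($j\in\Delta'$) as in (R3), and let $Z=\F'(Y[p+1,m])$. We extend the family to $\Delta$ by
\[
M_p=\D Z,\qquad M_i=\D^2M_{i+K}\quad(1\leq i<p).
\]

\begin{lemma}
The family $M_j$ $(j\in\Delta)$ satisfies the hypothesis of {\rm(R2)}.
\end{lemma}
\begin{proof}
All these modules are real and simple. Each is $\D^s$ applied to a module in the image of $\F'$, and we call $s$ its layer. Layer $0$ is indexed by $\Delta'$. Layer $2h+1$ consists of $M_{p-hK}=\D^{2h+1}Z$. For $h\geq1$, layer $2h$ consists of the modules $M_{j-hK}=\D^{2h}M_j$ with $p<j\leq m$. Only positive indices are retained.

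Within a layer, $\dd$ has the required values. It vanishes between layers at distance at least $2$. Between consecutive layers, (R3) gives for $j\in\Delta'$
\[
\dd(\D Z,M_j)=\dd(Z,\D^{-1}M_j)=\delta_{j,p+1},\qquad\dd(\D Z,\D^2M_j)=\dd(Z,\D M_j)=\delta_{j,m}.
\]
These values join $p-hK$ exactly to $p-hK\pm1$.
\end{proof}

Let $\F\colon\mathcal R\to\C(\g')$ be the resulting functor. It restricts to $\F'$ on modules supported on $\Delta'$. For $1\leq i\leq p$, put
\[
X_i=Y[i,i+K-1],\qquad Z_i=\F(Y[i+1,i+K-1]).
\]
We call $j$ a \emph{successor} of $X_i$ if $j,i+K-1,\dots,i$ is a path. Thus $j=i+K$ if $i<p$, and $j$ is one of the two neighbours of $m$ outside the path if $i=p$.

\begin{lemma}\label{l:segments}
We have $M_i\simeq\D Z_i$ and $\F(X_i)\simeq\mathbf 1$. If $j$ is a successor of $X_i$, then $\F$ annihilates $L(j,i+K-1,\dots,i)$.
\end{lemma}
\begin{proof}
We use descending induction on $i$. We have $M_p=\D Z_p$ by definition. Suppose that $M_i\simeq\D Z_i$. The module $Y[i+1,i+K-1]\circ L(i)$ has length two and head $X_i$. Its image $Z_i\otimes\D Z_i$ is not simple and has head $\mathbf 1$. By Lemma \ref{l:simplezero}, neither factor is annihilated, and so $\F(X_i)\simeq\mathbf 1$.

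If $i>1$, the surjection $L(i+K-1)\circ Y[i,i+K-2]\to X_i$ gives a surjection $M_{i+K-1}\otimes Z_{i-1}\to\mathbf 1$. Therefore $Z_{i-1}\simeq\D M_{i+K-1}$ and $M_{i-1}\simeq\D Z_{i-1}$. This completes the induction.

Now put $U=\F(L(j,i+K-1,\dots,i+1))$, and suppose that $\F(L(j,i+K-1,\dots,i))$ is nonzero. The latter is a quotient of $M_j\otimes\F(X_i)\simeq M_j$, and also of $U\otimes\D Z_i$. So $U$ is simple, and there is a nonzero morphism $U\otimes\D Z_i\to M_j$. By adjunction, $U$ embeds in $M_j\otimes Z_i$. As $U$ is also a quotient of $M_j\otimes Z_i$, this product is simple by (R1).

This is a contradiction. For $i<p$ the product is $M_j\otimes\D M_j$. For $i=p$ it is the image under $\F'$ of a module of length two.
\end{proof}

\subsection{Faithfulness}
Let $w'_0$ be the longest element for $\Delta'$, and put
\[
u=(s_K\cdots s_1)(s_{K+1}\cdots s_2)\cdots(s_m\cdots s_p),\qquad y=uw'_0 .
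\]
Write $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ along the path. Then
\begin{equation}\label{eq:u}
u^{-1}\varepsilon_r=\varepsilon_{p+r}\quad(r\leq K),\qquad u^{-1}\varepsilon_s=\varepsilon_{s-K}\quad(K<s\leq m+1).
\end{equation}
So $u$ has length $pK$ and sends the simple roots of $\Delta'$ to positive roots. Hence
\[
|\Phi(y)|=pK+|\Phi(w'_0)|,
\]
and a positive root $\beta$ lies in $\Phi(y)$ whenever $u^{-1}\beta$ is negative or is a root of $\Delta'$.

\begin{lemma}\label{l:generators}
For every $j\in\Delta$, the module $M_j$ is the image of a simple object of $\mathcal R_y$. For $1\leq i\leq p$, there is a simple object $R_i$ of $\mathcal R_y$ with $\F(R_i)\simeq\mathbf 1$ and $\wt R_i=\wt X_1+\dots+\wt X_i$.
\end{lemma}
\begin{proof}
If $j\leq K$, or if $j=e$ in type $\ty E$, then $\alpha_j\in\Phi(y)$ and we take $L(j)$. Every other vertex $j$ is a successor of some $X_i$. Consider
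\[
X_1\circ\cdots\circ X_i\qquad\text{and}\qquad X_1\circ\cdots\circ X_i\circ L(j),
\]
whose images are $\mathbf 1$ and $M_j$. These are products of segment modules on a subdiagram of type $\ty A$, where the quiver Hecke algebra describes a block of an affine Hecke algebra.

By \cite{Zel}, their composition factors are labelled by the given multisegment and by those obtained from it by repeatedly replacing two linked segments with their union and their intersection. The first such operation creates a segment of length greater than $K$, and later operations do not decrease the maximal length. The simple module of any multisegment is a subquotient of the product of its segments. By Lemma \ref{l:segments}, all composition factors are therefore annihilated, except the one labelled by the given multisegment. Call it $R_i$ in the first case and $R_{i,j}$ in the second. Then $\F(R_i)\simeq\mathbf 1$ and $\F(R_{i,j})\simeq M_j$.

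These two modules are the homogeneous modules \cite{KR} of the Young diagrams $(i^K)$ and $(i+1,i^{K-1})$, whose columns are the given segments. Their words are the residue sequences of standard tableaux, so they all begin with $K$. When $i=p$, regard $j$ as the vertex $m+1$ of a path, so that $u$ fixes $\varepsilon_{m+2}$. If the weight of a prefix is a root, then it is $\varepsilon_r-\varepsilon_s$ with $r\leq K<s\leq m+2$. By \eqref{eq:u}, its image under $u^{-1}$ is negative if $s\leq m+1$, and is a root of $\Delta'$ if $s=m+2$. By (R4), both modules lie in $\mathcal R_y$.
\end{proof}

\begin{proposition}\label{p:inj}
The ring homomorphism
\[
\Psi\colon K(\mathcal R_y)\to K(\C(\g'))\otimes\Z[\mathsf Q],\qquad[M]\mapsto[\F(M)]\,\mathrm e^{\wt M},
\]
is injective. If $\mathrm e^\beta$ lies in the fraction field of its image, then $\beta\in\sum_{i}\Z\wt R_i$.
\end{proposition}
\begin{proof}
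For any simple $M\in\mathcal R$, the module $\F(M)$ is a subquotient of a tensor product of the $M_j$. By Lemmas \ref{l:simplezero} and \ref{l:generators}, it is zero or the image of a simple object of $\mathcal R_y$. We now exhibit
\[
\nu=|\Phi(w'_0)|+p(K-1)=|\Phi(y)|-p
\]
such images whose classes are algebraically independent. We take the $|\Phi(w'_0)|$ fundamental modules of (R3), together with the modules $\F(Y[r,s])$ for $1\leq r\leq p$ and $r\leq s\leq r+K-2$.

For such $r,s$, the surjection $Y[s+1,r+K-1]\circ Y[r,s]\to X_r$ shows that
\[
\F(Y[r,s])\simeq\D\,\F(Y[s+1,r+K-1])\neq0 .
\]
The map $[r,s]\mapsto[s+1,r+K-1]$ on intervals with between $1$ and $K-1$ elements is injective, and it increases the left end. Iterate it until the left end exceeds $p$. We obtain $\F(Y[r,s])\simeq\D^h\F'(Y[r',s'])$ with $h\geq1$ and $p<r'\leq s'\leq m$, and the triple $(h,r',s')$ determines $(r,s)$. The classes of the segment modules $Y[r',s']$ are algebraically independent. The last two sentences of (R3) then give the required independence.

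Thus the image of $\Psi$ contains elements $x_1\mathrm e^{\beta_1},\dots,x_\nu\mathrm e^{\beta_\nu}$, with $x_1,\dots,x_\nu$ algebraically independent in $K(\C(\g'))$. It also contains $\mathrm e^{\wt R_1},\dots,\mathrm e^{\wt R_p}$, and the weights $\wt R_i$ are linearly independent. These $\nu+p=|\Phi(y)|$ elements are algebraically independent. The source of $\Psi$ is a polynomial ring in $|\Phi(y)|$ variables and its target is a domain of characteristic zero. Hence $\Psi$ is injective.

If $\beta$ were outside the rational span of the $\wt R_i$, then $\mathrm e^\beta$ would give one more independent element, which is impossible. Finally, the $\wt R_i$ span the same lattice as the roots $\alpha_i+\dots+\alpha_{i+K-1}$ ($i\leq p$), and this lattice is a direct summand of $\mathsf Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:functor}]
Write $\gamma^k=\tau^K$, where $\tau=c$ in types $\ty D,\ty E$ and $\tau=[1,n]\sigma$ in type $\ty C$. Applying \eqref{eq:peel} $p$ times, we get $\gamma^k=u\,\tau_0^K$, where $\tau_0$ is the analogous element for $\Delta'$.

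The word $\tau_0^K$ is a prefix of the adapted reduced word of $w'_0$. Indeed, this adapted word is $\tau_0^K$ in type $\ty D$ and $\tau_0^{K+1}$ in type $\ty C$, and it begins with $\tau_0^3,\tau_0^4,\tau_0^9$ for $\ty E_5,\ty E_6,\ty E_7$. Hence the adapted word $\gamma^k$ is reduced, and the element $w$ which it represents satisfies $\Phi(w)\subset\Phi(y)$. By (R5), we have $\C_\ell(\g)\simeq\mathcal R_w\subset\mathcal R_y$, and we restrict $\F$ to this subcategory.

For $i\leq p$, the module $W_i$ corresponds to the determinantial module of the extremal weight $w\varpi_i=u\varpi_i$. This module is supported on the path, where it is the homogeneous module $R_i$ of rectangular shape.

Assertion (1) follows from Lemma \ref{l:simplezero} and the injectivity of $\Psi$. So does (3), because the composition factors of $T$ all have the same weight. In (2), the condition is sufficient because $\F(W_i)\simeq\mathbf 1$. Conversely, if $\F(M)\simeq\F(N)$, then $\Psi[M]/\Psi[N]=\mathrm e^{\wt M-\wt N}$. By Proposition \ref{p:inj}, there are products $W,W'$ of $W_1,\dots,W_p$ with $\Psi[M\otimes W]=\Psi[N\otimes W']$. These two simple modules are then isomorphic.
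\end{proof}

\section{Corollaries of the duality}\label{s:cor}

In this section, we draw consequences for tensor products. Let $P_{m,m'}(t)$ be the analogues of Kazhdan-Lusztig polynomials. They are the coefficients of the $(q,t)$-character of the standard module of highest monomial $m$ in the basis of simple $(q,t)$-characters \cite[section 7]{HO}.

\begin{corollary}[Independence of the rank]\label{c:uniform}
Fix $\ell\geq1$. For every $\g$ of type $\ty A$, $\ty B$, $\ty C$ or $\ty D$, the category $\C_\ell(\g)$ is stably isomorphic to a monoidal subcategory of $\C(\ty D_{2\ell+2})$. Up to a power of $t^{1/2}$, every structure constant of $K_t(\C_\ell(\g))$ is a structure constant of $K_t(\C(\ty D_{2\ell+2}))$, and every polynomial $P_{m,m'}(t)$ of $\C_\ell(\g)$ is a graded multiplicity in a tensor product of real simple modules of type $\ty D_{2\ell+2}^{(1)}$.
\end{corollary}
\begin{proof}
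If the condition in Theorem \ref{t:LR} holds, the diagram of $\g^\sharp$ is a subdiagram of $\ty D_{2\ell+2}$. If it fails, the unfolded diagram of $\g$ is itself such a subdiagram. In both cases we apply (M4). The $(q,t)$-character of a standard module is a normalized product of cluster variables, so the last assertion follows from Proposition \ref{p:mut}.
\end{proof}

\begin{corollary}[Simple tensor products]
Under the functors of Theorem \ref{t:functor} and the stable isomorphisms of Theorems \ref{t:LR} and \ref{t:exc}, corresponding tensor products of simple modules have the same length. In particular, real modules correspond to real modules and imaginary modules to imaginary modules. For each pair in Theorem \ref{t:exc}, the conjecture that all real simple modules are cluster monomials holds for one category if and only if it holds for the other.
\end{corollary}
\begin{proof}
This follows from Theorem \ref{t:functor}(3), from Definition \ref{d:stable} at $t=1$, and from Proposition \ref{p:mut}.
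\end{proof}

\section{Comparison between simply-laced types}\label{s:class}

In this section, we show that there are no further coincidences in simply-laced types. Recall that $\ty X_1,\dots,\ty X_4$ are $\ty A_2,\ty D_4,\ty E_6,\ty E_8$.

\begin{theorem}\label{t:class}
On pairs $(\g,\ell)$ with $\g$ simply-laced and $\ell\geq1$, equality of the cluster types of the categories $\C_\ell(\g)$ is the equivalence relation generated by $(\ty A_n,\ell)\sim(\ty A_\ell,n)$ and $(\ty X_i,j)\sim(\ty X_j,i)$.
\end{theorem}

Let $c_\g$ be a Coxeter element of $\g$, acting on the reflection representation.

\begin{lemma}\label{l:cox}
The polynomial $\det(1-\lambda\,c_\g\otimes c_{\ty A_\ell})$ depends only on the cluster type of $\C_\ell(\g)$.
\end{lemma}
\begin{proof}
We use graded mutation, as in \cite{AO}. Take a bipartite Coxeter word $c$. The quiver $Q(c^k)$ has vertices $(i,s)$ with $i\in\Delta$ and $1\leq s\leq\ell$. It has arrows $(i,s)\to(i,s+1)$. For adjacent $i,j$ with $i$ before $j$ in $c$, it also has arrows $(j,s)\to(i,s)$ and $(i,s+1)\to(j,s)$. Give degree $1$ to the last arrows and degree $0$ to the others. The sum of the oriented triangles is then a homogeneous potential of degree $1$. It is rigid \cite[section 4]{HL2}, hence nondegenerate \cite{DWZ}.

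For a graded quiver, let $A_{xy}$ be the sum of $\lambda^{\deg\alpha}$ over the arrows $\alpha\colon x\to y$. Let a bar denote $\lambda\mapsto\lambda^{-1}$, and put
\[
H=(1-\lambda)\,\mathrm{Id}-A+\lambda\bar A^T .
\]
In our case $H=\chi-\lambda\chi^T$, where $\chi$ is the tensor product of the Euler matrices of two Dynkin quivers of types $\Delta$ and $\ty A_\ell$. So $\det H$ is the polynomial of the statement.

Consider the mutation at a vertex $z$. Give a composite arrow the sum of the two degrees. Give a reversed arrow the degree $1-\deg\alpha$ if $\alpha$ ends at $z$, and $-\deg\alpha$ if $\alpha$ starts at $z$. The potential remains homogeneous of degree $1$. Its reduction removes $2$-cycles of total degree $1$, and these do not contribute to $H$. The new matrix is obtained from $H$ by the following operations, performed for all $x\neq z$:
\begin{itemize}
\item add $A_{xz}$ times row $z$ to row $x$;
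\item add $\bar A_{xz}$ times column $z$ to column $x$;
\item finally, multiply row $z$ by $-\lambda$ and column $z$ by $-\lambda^{-1}$.
\end{itemize}
Hence $\det H$ is invariant.

Suppose that a mutation sequence ends at the quiver of another pair $(\g',\ell')$. This quiver has no multiple arrows, so every oriented triangle occurs in a nondegenerate potential. Every triangle therefore has degree $1$. The triangles triangulate the product of a tree and an interval, which is contractible. So the grading differs from the standard one by a coboundary, and $H$ changes only by conjugation with a diagonal matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
The listed pairs have equal cluster types by Theorems \ref{t:LR} and \ref{t:exc}, and by \cite[section 13]{HL1} when $i=1$.

Conversely, by Lemma \ref{l:cox} the cluster type determines the numbers
\[
G(m)=|\operatorname{tr}c_\g^m|\cdot|\operatorname{tr}c_{\ty A_\ell}^m|\qquad(m\geq1).
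\]
Write $G(m)=\prod_{d\mid m}f(d)$. From the lists of exponents, the contribution of each type to the function $f$ is as follows, all unlisted values being $1$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\ty A_{N-1}&f(N)=N-1\\
\ty D_4&f(3)=2^2\\
\ty E_6&f(3)=2,\quad f(4)=3\\
\ty E_8&f(3)=2,\quad f(5)=4\\ \hline
\ty D_{N+1},\ N\geq5\text{ odd}&f(N)=N+1\\
\ty D_{N+1},\ N\geq4\text{ even}&f(N)=N-1,\quad f(2N)=(N+1)/(N-1)\\
\ty E_7&f(3)=2,\quad f(9)=7/2
\end{array}
\]
Call $d\geq3$ \emph{irregular} if $f(d)$ is not an integer power of $d-1$. The factor $\ty A_\ell$ multiplies $f(k)$ by $k-1$, so it does not affect this property.

In the last three rows there is exactly one irregular number, namely $N$, $2N$ and $9$. It determines $\g$, except that $\ty D_{10}$ and $\ty E_7$ both give $9$. These two are distinguished because $10/(7/2)$ is not a power of $8$. The number of vertices then determines $\ell$.

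In the first four rows there is no irregular number. Write $f(d)=(d-1)^{\mu_d}$ for $d\geq3$. The multiset with multiplicities $\mu_d$ is obtained by removing the entries $2$ from
\[
\{n+1,k\},\qquad\{3,3,k\},\qquad\{3,4,k\},\qquad\{3,5,k\}
\]
for $\g=\ty A_n,\ty D_4,\ty E_6,\ty E_8$, respectively. Two pairs give the same multiset exactly when they are related as in the statement.
\end{proof}

\end{document}
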